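\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\title[Sharp vector field bounds]{Sharp vector field bounds for wave equations with inverse-square potentials and zero energy resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation
\[ \partial_t^2u-\Delta u+Vu=0 \]
on $\R^{1+d}$, where $-\Delta+V\geq 0$ and $V$ is smooth with an inverse-square tail, possibly with the critical Hardy coefficient. For $d\geq 2$ no symmetry is assumed. We determine the optimal growth rate of the energy of $Z^Iu$, where $Z^I$ is a product of scaling and rotation vector fields. Apart from the free equation, this energy obeys a uniform bound if and only if there is no zero energy resonance. We also show that the kinetic energy of $Z^Iu$, and a reordered version of the full energy, obey uniform bounds in every case. This extends the vector field theorem of Donninger and Krieger, which concerns nonresonant potentials $V\sim-\frac14x^{-2}$ on the half-line. In their setting a resonance costs exactly a factor $\sqrt{\log t}$.
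\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Uniform energy bounds for the derivatives of a wave along the scaling vector field are a basic tool in nonlinear stability problems. The linearization about a static solution contains a potential, which breaks the scaling symmetry, and in low dimensions the solution decays too slowly for the resulting commutator to be integrated directly. This paper is about such bounds for the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_t^2u(t,x)-\Delta u(t,x)+V(x)u(t,x)=0,\quad t>0,\ x\in\R^d,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g.
\end{array}\right.
\end{equation}
We write $A=-\Delta+V$ and $r=|x|$. Our standing assumption is the following.

\begin{hypothesis}\label{hyp}\hfill
\begin{itemize}
\item $d\geq1$ and $V\in C^\infty(\R^d)$ is real-valued. If $d=1$, then $V$ and the data are even.
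\item There are $\nu\geq0$ and $\alpha>0$ such that
\[ V(x)=\Big(\nu^2-\frac{(d-2)^2}{4}\Big)r^{-2}+O(r^{-2-\alpha}),\qquad r\geq1, \]
with a remainder of symbol type: each derivative gains a factor $r^{-1}$.
\item $A\geq0$ on $L^2(\R^d)$.
\end{itemize}
\end{hypothesis}

The case $d=1$, $\nu=0$ is the Neumann problem on the half-line with $V\sim-\frac14x^{-2}$. Here Hypothesis \ref{hyp} coincides with Hypotheses 1 and 2 of Donninger and Krieger \cite{DK}, whose estimates were developed for the stability of the catenoid \cite{DKSW}. The case $d=2$, $\nu=0$ consists of potentials in the plane, radial or not, that decay like $r^{-2-\alpha}$.

\subsection{Main results}

Set
\[ D=x\cdot\nabla,\qquad S=t\partial_t+D,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i. \]
Fix one of the two families $\{S\}$ and $\{S\}\cup\{\Omega_{ij}\}$; all results hold for either choice. We write $Z$ for a member of the family and $Z^I$ for a product of $|I|$ members. On functions of $x$ alone, $S$ acts as $D$. The data are measured by
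\[ \|(f,g)\|_{k,m}:=\sum_{|I|\leq m}\Big(\|\sqrt AZ^If\|_{H^k}+\|Z^Ig\|_{H^k}\Big). \]

\begin{definition}
We call $V$ \emph{resonant} if $Av=0$ has a nontrivial solution (even, if $d=1$) with $v=O(r^{1-\frac d2-\nu})$ as $r\to\infty$, and \emph{nonresonant} otherwise.
\end{definition}

For $d=1$, $\nu=0$ this is the definition in \cite{DK}. For $\nu>1$ it means that zero is an eigenvalue. Put $\Gamma(t):=1$ if $V$ is nonresonant or $V\equiv0$. In all other cases put
\[ \Gamma(t):=\begin{cases}
\log^{\frac12}(2+t), & \nu=0,\\
(1+t)^\nu, & 0<\nu<1,\\
(1+t)\log^{-\frac12}(2+t), & \nu=1,\\
1+t, & \nu>1.
\end{cases} \]

\begin{theorem}[Vector field bounds]\label{thm:vf}
Assume Hypothesis \ref{hyp} and let $k,\ell,m\in\N_0$. For all $f,g\in\mc S(\R^d)$, $|I|\leq m$, and $t\geq0$, the solution of Eq.~\eqref{eq:main} obeys
\begin{align}
\|\partial_t^\ell\partial_tZ^Iu(t,\cdot)\|_{H^k}&\leq C_{k,\ell,m}\,\|(f,g)\|_{k+\ell,m},\label{eq:vft}\\
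\|\partial_t^\ell\sqrt AZ^Iu(t,\cdot)\|_{H^k}&\leq C_{k,\ell,m}\,\Gamma(t)\,\|(f,g)\|_{k+\ell,m}.\label{eq:vfA}
\end{align}
If $\ell\geq1$, the factor $\Gamma(t)$ can be omitted.
\end{theorem}

The vector field theorem of \cite{DK} is the special case where $d=1$, $\nu=0$, and $V$ is nonresonant. It is remarked there that nonresonance appears to be needed. By Theorem \ref{thm:vf} it is not needed for \eqref{eq:vft}, nor for \eqref{eq:vfA} with $\ell\geq1$. For the remaining estimate it is needed, and $\Gamma$ is the exact loss for each individual potential.

\begin{theorem}[Optimality]\label{thm:sharp}
Assume Hypothesis \ref{hyp}, let $V\not\equiv0$ be resonant, and let $k,m\in\N_0$. There is a $c>0$ such that for every sufficiently large $t$ one can find nonzero data $f,g\in C_c^\infty(\R^d)$ with
\[ \|\sqrt ASu(t,\cdot)\|_{L^2}\geq c\,\Gamma(t)\,\|(f,g)\|_{k,m}. \]
\end{theorem}

The growth disappears if the vector fields are applied after a suitable first-order derivative. The equation $A\phi=0$ has a positive solution, unique up to a constant factor (Lemma \ref{lem:phi}), and
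\[ A=Q^*Q,\qquad Qv:=\nabla v-v\nabla\log\phi. \]
In particular $\|Qv\|_{L^2}=\|\sqrt Av\|_{L^2}$.

\begin{theorem}[Uniform bounds and local energy decay]\label{thm:unif}
Assume Hypothesis \ref{hyp} and let $k,\ell,m\in\N_0$. For all $f,g\in\mc S(\R^d)$ and $|I|\leq m$,
\begin{align}
\sup_{t\geq0}\|\partial_t^\ell Z^I(\partial_tu,Qu)(t,\cdot)\|_{H^k}&\leq C_{k,\ell,m}\sum_{|J|\leq m}\|Z^J(g,Qf)\|_{H^{k+\ell}},\label{eq:unif}\\
\sup_{R\geq1}R^{-\frac12}\|Z^IQu\|_{L^2(\R_+\times B_R)}&\leq C_m\sum_{|J|\leq m}\|Z^J(g,Qf)\|_{L^2}.\label{eq:led}
\end{align}
If $V$ is nonresonant or $\nu<\frac12$, then \eqref{eq:led} also holds with $\partial_tu$ in place of $Qu$.
\end{theorem}

\begin{remark}
Resonant potentials exist for all $d$ and $\nu$. Take $V=\Delta\phi/\phi$ with $\phi=e^{\psi}\langle x\rangle^{1-\frac d2-\nu}$, where $\psi\in C_c^\infty$ is real (and even if $d=1$). For $d=1$, $\nu=0$, $\psi=0$ one obtains $V=\frac14(2-x^2)\langle x\rangle^{-4}$, which describes axisymmetric free waves on the catenoid.
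\end{remark}

\subsection{Related work}

The closest result is that of \cite{DK}. Its proof compares $x\partial_x$ with a dilation on the distorted Fourier side and is tied to one spatial variable. Another well-known route is to absorb commutators by local energy decay, see e.g.\ \cite{KSS,MTT}. For rapidly decaying nonresonant potentials in $d\geq3$, this makes Theorem \ref{thm:vf} a routine consequence of known estimates such as those of Metcalfe, Sterbenz, and Tataru \cite{MST}. See \cite{BPST} for weighted estimates with inverse-square potentials above the Hardy constant. That route needs a spacetime bound for $u$ itself in terms of the energy. Such a bound fails in the presence of a zero resonance \cite{MST}, and it fails for free waves in the plane \cite{Gau}.

Gautam \cite{Gau} obtains late-time asymptotics on small, radially symmetric perturbations of $(2+1)$-dimensional Minkowski space by means of $r$-weighted energies, building on work of Gajic \cite{Gaj} on inverse-square potentials. Hintz \cite{Hin} proves conormal regularity and decay in weighted spacetime norms for very general operators, with zero energy bound states allowed. Sobajima \cite{Sob} and Ooi and Sobajima \cite{OS} relate subcriticality of $A$ to boundedness of the solution itself. We are not aware of earlier bounds in the norms of Theorem \ref{thm:vf} for nontrivial resonant potentials or for nonradial potentials with $\nu=0$, nor of a result like Theorem \ref{thm:sharp}.

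\subsection{Method of proof}

We do not use the distorted Fourier transform. The ground state substitution $u=\phi h$ turns Eq.~\eqref{eq:main} into a first-order system for $(\partial_th,\nabla h)$ that is skew-adjoint with respect to $d\mu=\phi^2dx$. Its coefficient $\nabla\log\phi$ is homogeneous of degree $-1$ to leading order. Commuting with $Z$ therefore produces errors whose coefficients are integrable in $r$, and in which $h$ never appears undifferentiated. The observation that a first-order factor of $A$ leads to a better equation is not new. It is central in Rodnianski and Sterbenz \cite{RS}, and the use of the radial derivative of the spherical mean in \cite{Gau} is of the same nature.

If $\phi$ decays too fast, $\partial_th$ does not satisfy local energy decay. We therefore subtract from $\partial_th(t,x)$ its $\mu$-average over the ball of radius $|x|$. By the identity of Brown, Halmos, and Shields for the Ces\`aro operator \cite{BHS}, this operation is an isometry modulo constants. Our main point is that the system for the new unknown is still local in $r$, still commutes with $Z$ up to integrable errors, and satisfies local energy decay for \emph{every} potential allowed by Hypothesis \ref{hyp}.

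The proof of local energy decay follows a familiar scheme, cf.\ \cite{MST}: a Morawetz-type estimate near infinity, a separate argument at zero energy, and Kato's passage from resolvent bounds to spacetime bounds \cite{Kat66}. This gives Theorem \ref{thm:unif}. Finally, $QSu$ and $(S+1)Qu$ differ by $u\nabla D\log\phi$, and $\Gamma(t)$ measures how large $u$ can become on a fixed ball.

\subsection{Further discussion}

For $V\not\equiv0$, the asymptotics in Section \ref{sec:zero} show that all the rates are given by one formula,
\[ \Gamma(t)^2\simeq1+\int_1^{1+t}\frac{r\,dr}{\mu(B_r)}. \]
This is the integral from the volume test for parabolicity \cite{Gri}. Nonnegativity of $A$ is assumed in the theorems of \cite{DK} as well. It is noted there that negative eigenvalues can be projected away. Our argument uses the positivity of $\phi$, and we make no claim about that situation.

\subsection{Notations and conventions}

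Constants may depend on $V$ and on the number of derivatives. We write $\R_+=[0,\infty)$, $\langle x\rangle=(1+r^2)^{1/2}$, $\hat x=x/r$, $B_R=\{r<R\}$, and
\[ \varpi(x):=\langle x\rangle^{-1}\log^{-2}(2+r). \]
The mean of $h$ over $\partial B_r$ is $Ph(r)$, and $h^\perp:=h-Ph$. For a vector field $w$ we set $w_r:=\hat x\cdot w$. If $d=1$, all functions are even and all vector fields are odd, so that $h^\perp=0$.

On vector fields, $S$ acts componentwise and $\Omega=\Omega_{ij}$ acts as the Lie derivative, so that $\Omega\nabla=\nabla\Omega$. Letting $\Omega$ act componentwise would give equivalent statements. With $\hat S:=S+1$ and $\hat\Omega:=\Omega$ we have $\hat Z\partial=\partial Z$ for $\partial\in\{\partial_t,\nabla,\dv\}$.

On bounded time intervals the solution map of Eq.~\eqref{eq:main} is continuous on Schwartz space. By density we may therefore assume that $f,g\in C_c^\infty(\R^d)$. Then $u$ is smooth and supported in a region $r\leq t+C$.

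\section{The ground state representation}\label{sec:zero}

\subsection{Zero energy solutions}

Asymptotics of the following kind are classical in criticality theory, cf.\ \cite{Mur}. We prove the form that we need.

\begin{lemma}\label{lem:phi}
Up to a constant factor there is exactly one positive solution of $A\phi=0$. Suitably normalized, it satisfies
\[ \phi(x)=r^{1-\frac d2}\,y(\log r)\,[1+O(r^{-\delta})] \]
for large $r$, with some $\delta>0$ and a remainder of symbol type. If $V$ is resonant, then $y(s)=e^{-\nu s}$. If $V$ is nonresonant, then $y(s)=e^{\nu s}$ for $\nu>0$, and $y(s)=s+c_0$ with $c_0\in\R$ for $\nu=0$.
\end{lemma}

\begin{proof}
By the Allegretto--Piepenbrink theorem \cite[Theorem C.8.1]{Sim}, $A\geq0$ implies that a positive solution exists. It is smooth, and for $d=1$ we take its even part. With $s=\log r$, the function $\psi=r^{\frac d2-1}\phi$ solves
\[ (\partial_s^2+\Delta_{\mathbb S^{d-1}}-\nu^2)\psi=q\psi \]
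on $\R_+\times\mathbb S^{d-1}$, where $q$ and all its derivatives are $O(e^{-\alpha s})$. Since $\psi>0$,
\[ (P\psi)''=(\nu^2+\tilde q)P\psi,\qquad \tilde q:=P(q\psi)/P\psi=O(e^{-\alpha s}). \]
Volterra iteration gives a solution $e^{-\nu s}[1+O(e^{-\alpha s})]$ of this ordinary differential equation, and reduction of order gives a second one. After normalization we thus have $P\psi=y+O(e^{(\sigma-\delta)s})$ for some $0<\delta<\min\{\alpha,1\}$. Here $y$ is one of the three listed functions and $\sigma=\pm\nu$ is its exponential rate. By Harnack's inequality and interior estimates, $\psi$ and its derivatives are $O(y)$. Hence $q\psi$ and its derivatives are $O(e^{(\sigma-\delta)s})$.

Let $d\geq2$ and $\nu_1:=(\nu^2+d-1)^{1/2}$. Decrease $\delta$ so that $|\sigma-\delta|<\nu_1$. The function $N(s):=\|\psi^\perp(s,\cdot)\|_{L^2(\mathbb S^{d-1})}$ is $o(e^{\nu_1s})$, and wherever it is positive it satisfies
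\[ N''\geq\nu_1^2N-Ce^{(\sigma-\delta)s}. \]
Take $L$ large and $\eta>0$ arbitrary. Then $N-Le^{(\sigma-\delta)s}-\eta e^{\nu_1s}$ is negative at $s=0$ and near infinity, and it cannot have a positive maximum. Letting $\eta\to0$ gives $N\leq Le^{(\sigma-\delta)s}$. For every $d$, interior estimates for the equation of $\psi-y$ now show that $\psi-y$ and all its derivatives are $O(e^{(\sigma-\delta)s})$. This is the stated expansion.

If $Av=0$, then $\dv(\phi^2\nabla(v/\phi))=0$. By the maximum principle, $v/\phi$ is constant whenever it has a finite limit at infinity. One of the two quotients of two positive solutions has such a limit, which proves uniqueness. If $y\neq e^{-\nu s}$ and $v=O(r^{1-\frac d2-\nu})$, then $v/\phi\to0$ and so $v=0$. Thus $V$ is resonant exactly when $y=e^{-\nu s}$.
\end{proof}

\subsection{The measure $\mu$}

Let $d\mu=\phi^2dx$. We denote the norm of $L^2_\mu$ by $\|\cdot\|_\mu$ and write $\dv_\mu w=\phi^{-2}\dv(\phi^2w)$. Set
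\[ M(r):=\mu(B_r),\qquad \rho:=M',\qquad \kappa:=\frac\rho M,\qquad \omega:=\kappa-\frac{\rho'}{2\rho}, \]
and let $\Pi h:=P(\phi^2h)/P(\phi^2)$ be the weighted spherical mean. Since $\phi^2\simeq P(\phi^2)$, both $P$ and $\Pi$ are bounded on $L^2(\partial B_r,\phi^2d\sigma)$, uniformly in $r$.

Put $n:=2-2\nu$ if $V$ is resonant and $n:=2+2\nu$ otherwise. By Lemma \ref{lem:phi},
\begin{equation}\label{eq:rho}
\rho(r)=|\mathbb S^{d-1}|\,r\,y(\log r)^2\,[1+O(r^{-\delta})].
\end{equation}
So $\rho\simeq r^{n-1}$ for $r\geq1$, except in the nonresonant case with $\nu=0$, where $\rho\simeq r\log^2(2+r)$.

Let $\mc C$ be the set of bounded smooth functions $\gamma$ on $\R^d$ such that $|\partial^\beta\nabla\gamma|\lesssim\varpi\langle x\rangle^{-|\beta|}$ for all $\beta$. This is an algebra, it is invariant under each $Z$, and $|Z\gamma|\lesssim r\varpi$ for $\gamma\in\mc C$.

\begin{lemma}\label{lem:coef}
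The functions $Z\log\phi$, $r\kappa$, and $a:=r\kappa\,\phi^2/P(\phi^2)$ belong to $\mc C$. Moreover, there is an $R_0\geq1$ such that for $r\geq R_0$,
\begin{gather}
\frac1{4r}\leq\omega\lesssim\frac1r,\qquad|\omega'|\lesssim r^{-2},\qquad \frac{(\sqrt\rho)''}{\sqrt\rho}=\frac{\nu^2-\frac14}{r^2}+O(r^{-2-\delta}),\label{eq:omega}\\
\nabla\log\phi^2=\Big(\frac{\rho'}\rho-\frac{d-1}r\Big)\hat x+O(r^{-1-\delta}),\qquad|\Pi h-Ph|\lesssim r^{-\delta}P|h|,\label{eq:almostrad}\\
\Big|\int_{\partial B_r}\overline{h^\perp}\,\partial_rh\,\phi^2d\sigma\Big|\leq\frac{2r}3\int_{\partial B_r}|\nabla h|^2\phi^2d\sigma.\label{eq:sphere}
\end{gather}
\end{lemma}

\begin{proof}
The functions $P(\phi^2)$ and $r^{-d}M$ are smooth, even, positive functions of $r$. Hence $r\kappa$ and $a$ are smooth on $\R^d$. Integrating \eqref{eq:rho}, and decreasing $\delta$ if necessary, we find $r\kappa=\kappa_*+O(r^{-\delta})$ with a remainder of symbol type. Here $\kappa_*=\max\{n,0\}$, with two exceptions. For $n=0$ we have $\kappa_*=(\log r+c_1)^{-1}$ with a constant $c_1$. In the nonresonant case with $\nu=0$ we have $\kappa_*=2y^2/(y^2-y+\frac12)$, where $y=\log r+c_0$. Furthermore,
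\[ D\log\phi=1-\tfrac d2+\tfrac{y'}{y}(\log r)+O(r^{-\delta}),\qquad \Omega\log\phi=O(r^{-\delta}), \]
and $\phi^2/P(\phi^2)=1+O(r^{-\delta})$. This proves the first assertion and \eqref{eq:almostrad}.

Next, $r\omega$ is a symbol of order zero with limit $\max\{n,0\}-\frac{n-1}2=\frac{|n|+1}2$. Together with \eqref{eq:rho} and $y''=\nu^2y$, this gives \eqref{eq:omega}.

By Poincar\'e's inequality on the sphere, $\|h^\perp\|_{L^2(\partial B_r)}$ is at most $r$ times the $L^2(\partial B_r)$-norm of the tangential gradient of $h$. This gives \eqref{eq:sphere} without the weight and with the constant $\frac r2$. It remains to choose $R_0$ so large that $\max\phi^2\leq\frac43\min\phi^2$ on each sphere of radius $r\geq R_0$.
\end{proof}

\subsection{The operator $T$}

Write $q_{B_R}$ for the $\mu$-average of $q$ over $B_R$, and define
\[ \mc Mq(x):=q_{B_{|x|}},\qquad T:=1-\mc M. \]
Let $\mc O_0=B_1$ and $\mc O_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\geq1$. We use the Agmon--H\"ormander norms
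\[ \|q\|_{\mc B}:=\sum_{j\geq0}2^{j/2}\|q\|_{L^2_\mu(\mc O_j)},\qquad\|q\|_{\mc B^*}:=\sup_{R\geq1}R^{-\frac12}\|q\|_{L^2_\mu(B_R)}, \]
which are dual to each other up to constants.

\begin{lemma}\label{lem:T}
For all $R>0$,
\begin{equation}\label{eq:T}
\|Tq\|_{L^2_\mu(B_R)}=\|q-q_{B_R}\|_{L^2_\mu(B_R)}.
\end{equation}
On $L^2_\mu$ we have $TT^*=1$. If $\mu$ is infinite, then $T^*T=1$. If $\mu$ is finite, then $T^*T$ is the orthogonal projection onto the functions of mean zero. Finally, $T^*$ is bounded on $\mc B$.
\end{lemma}

\begin{proof}
The function $c(r)=q_{B_r}$ satisfies $c'=\kappa(\Pi q-c)$. Therefore
\[ (M|c|^2)'=\rho\,\big(2\Re(\bar c\,\Pi q)-|c|^2\big)=\int_{\partial B_r}(|q|^2-|Tq|^2)\phi^2d\sigma. \]
Since $M|c|^2\to0$ as $r\to0$, integration gives \eqref{eq:T}. In particular, $T$ is a contraction on each $L^2_\mu(B_R)$, on $L^2_\mu$, and on $\mc B^*$. By duality, $T^*$ is bounded on $\mc B$. We have
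\[ \mc M^*z(x)=\int_{|x'|>|x|}\frac{z(x')}{M(|x'|)}\,d\mu(x')=\int_r^\infty\kappa\,\Pi z\,dr', \]
and Fubini's theorem gives $\mc M\mc M^*=\mc M+\mc M^*$, as in \cite{BHS}. Hence $TT^*=1$, and $T^*T$ is the orthogonal projection onto $(\ker T)^\perp$. By \eqref{eq:T}, $\ker T$ consists of the constants that lie in $L^2_\mu$.
\end{proof}

\subsection{The first-order system}

Let $\mc G$ be the closed subspace of curl-free vector fields in $L^2_\mu$. Its elements are the gradients of $H^1_{\mathrm{loc}}$-functions that lie in $L^2_\mu$. On $\mc H:=L^2_\mu\oplus\mc G$ define
\[ \mc L(p,w):=(\dv_\mu w,\nabla p) \]
with its maximal domain. The space $C_c^\infty$ is a core for $\nabla:L^2_\mu\to\mc G$, so the adjoint of $\nabla$ is $-\dv_\mu$. Thus $\mc L$ is skew-adjoint. Set
\[ \mc T(p,w):=(Tp,w),\qquad\mc K:=\mc T\mc L\mc T^*. \]
By Lemma \ref{lem:T}, $\mc T^*$ is an isometry. Its range is either $\mc H$ or the orthogonal complement of the vector $(1,0)\in\ker\mc L$. It follows that $\mc K$ is skew-adjoint, that $\mc T^*\mc K=\mc L\mc T^*$, and that $\mc K\mc T=\mc T\mc L$. The divergence theorem and the formula for $\mc M^*$ give, for $x\neq0$,
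\begin{equation}\label{eq:K}
\mc K(z,w)=\big(\dv_\mu w-\kappa\,\Pi w_r,\ \nabla z+\kappa\,(\Pi z)\,\hat x\big).
\end{equation}
If $u=\phi h$ solves Eq.~\eqref{eq:main}, then $\partial_t^2h=\dv_\mu\nabla h$. Therefore
\begin{equation}\label{eq:Psi}
\partial_t\Psi=\mc K\Psi\qquad\text{for }\Psi:=(T\partial_th,\nabla h).
\end{equation}

\section{Resolvent bounds}\label{sec:res}

The goal of this section is the following estimate, which requires no assumption at zero energy.

\begin{proposition}\label{prop:res}
We have $\|\Psi\|_{\mc B^*}\lesssim\|(\lambda-\mc K)\Psi\|_{\mc B}$ for all $\Psi$ in the domain of $\mc K$, uniformly in $\Re\lambda>0$.
\end{proposition}

Throughout the section we write $\Psi=(z,w)$ and $(\lambda-\mc K)\Psi=(F,G)$, and we assume that $(F,G)\in\mc B$. With $p:=T^*z$ we have
\begin{equation}\label{eq:pw}
\lambda p-\dv_\mu w=T^*F,\qquad\lambda w-\nabla p=G.
\end{equation}
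Since $w$ is curl-free, $p$ and $w$ belong to $H^1_{\mathrm{loc}}$.

\subsection{Energies away from zero}

\begin{lemma}\label{lem:large}
For each $c\in(0,1)$, Proposition \ref{prop:res} holds in the range $|\lambda|\geq c$.
\end{lemma}

\begin{proof}
Let $\mc B_0$ and $\mc B_0^*$ be the Agmon--H\"ormander spaces for Lebesgue measure. Set $\mathsf R_0=(\lambda^2-\Delta)^{-1}$ and $\mathsf R=(\lambda^2+A)^{-1}$. We use two classical facts, both uniform in $\Re\lambda>0$, $c\leq|\lambda|\leq C$.
\begin{itemize}
\item For $|\beta|\leq2$, the operator $\partial^\beta\mathsf R_0:\mc B_0\to\mc B_0^*$ is bounded; see \cite{AH} and \cite[Theorem 14.3.2]{Hor}.
\item The operator $\langle x\rangle^{-1}\mathsf R\langle x\rangle^{-1}$ is bounded on $L^2$. This is Agmon's limiting absorption principle for short-range potentials \cite[Theorem 4.2]{Agm}, combined with $A\geq0$ and the absence of positive eigenvalues \cite{Kat59}.
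\end{itemize}
Rescaling the first bound gives $\|\partial^\beta\mathsf R_0\|_{\mc B_0\to\mc B_0^*}\lesssim|\lambda|^{|\beta|-1}$ for all $|\lambda|\geq c$. A Neumann series then extends the second bound to all $|\lambda|\geq c$. Multiplication by $V$ maps $\mc B_0^*$ to $\mc B_0$. Multiplication by $\langle x\rangle V$ maps $\mc B_0^*$ to $L^2$ and $L^2$ to $\mc B_0$. The identity $\mathsf R=\mathsf R_0-\mathsf R_0V\mathsf R_0+\mathsf R_0V\mathsf RV\mathsf R_0$ therefore yields
\[ \|\partial^\beta\mathsf R\,\partial^{\beta'}\|_{\mc B_0\to\mc B_0^*}\lesssim|\lambda|^{|\beta|+|\beta'|-1},\qquad|\beta|,|\beta'|\leq1. \]
By \eqref{eq:pw},
\[ (\lambda^2+A)(\phi p)=\lambda\phi T^*F+\dv(\phi G)+\phi G\cdot\nabla\log\phi. \]
Since $\nabla\log\phi$ is bounded and $T^*$ is bounded on $\mc B$, we obtain
\[ \|p\|_{\mc B^*}+|\lambda|^{-1}\|\nabla p\|_{\mc B^*}\lesssim\|(F,G)\|_{\mc B}. \]
The claim follows from $z=Tp$ and $w=\lambda^{-1}(\nabla p+G)$.
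\end{proof}

\subsection{An estimate near infinity}

\begin{lemma}\label{lem:ext}
There is an $R_1$ such that, uniformly in $\Re\lambda>0$,
\[ \|\Psi\|_{\mc B^*}\lesssim\|(F,G)\|_{\mc B}+\|\Psi\|_{L^2_\mu(B_{R_1})}. \]
\end{lemma}

\begin{proof}
Set $\epsilon=\Re\lambda$ and
\[ N_0:=\|\Psi\|_{\mc B^*}<\infty,\qquad N_1:=\|(F,G)\|_{\mc B}+\|\langle x\rangle^{-1-\delta}\Psi\|_{\mc B}. \]
We have $\|\langle x\rangle^{-1-\delta}\Psi\|_{\mc B}\leq C_R\|\Psi\|_{L^2_\mu(B_R)}+CR^{-\delta}N_0$ for each $R\geq1$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
N_0^2\lesssim N_0N_1+N_1^2.
\end{equation}
Let $\psi(r)$ and $\psi_1(r)$ be the norms of $\Psi$ and $(F,G)$ in $L^2(\partial B_r,\phi^2d\sigma)$. Put
\[ e:=\psi_1+r^{-1-\delta}\psi,\qquad\mc R:=\epsilon\psi^2+e\psi. \]
Skew-adjointness gives $\epsilon\|\Psi\|_\mu^2=\Re\langle(F,G),\Psi\rangle_\mu$. With Cauchy--Schwarz on dyadic intervals we get
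\begin{equation}\label{eq:errors}
\int_{R_0}^\infty e\,dr\lesssim N_1,\qquad\int_{R_0}^\infty\mc R\,dr\lesssim N_0N_1.
\end{equation}
From now on $r\geq R_0$. Fix a smooth function $\chi(r)$ that vanishes near $R_0$ and equals $1$ for $r\geq2R_0$.

\emph{The spherical means.} Let $X:=\chi\sqrt\rho\,Pz$ and $Y:=\chi\sqrt\rho\,Pw_r$. We apply $P$ to the first component of $(\lambda-\mc K)\Psi=(F,G)$ and to the radial part of the second. By \eqref{eq:K} and \eqref{eq:almostrad},
\begin{equation}\label{eq:XY}
Y'=\omega Y+\lambda X+O(e),\qquad X'=-\omega X+\lambda Y+O(e).
\end{equation}
The terms containing $\chi'$ are included in $O(e)$. For $\mc E:=|X|^2+|Y|^2\lesssim\psi^2$ this implies
\[ \mc E'=2\omega(|Y|^2-|X|^2)+O(\mc R),\qquad(Y\bar X)'=\bar\lambda(|Y|^2-|X|^2)+O(\mc R). \]
Choose $L\geq1$ with $r\omega\leq L/2$. For $r\geq L/|\lambda|$, the function
\[ \tilde{\mc E}:=\mc E-2\omega\Re(Y\bar X/\bar\lambda) \]
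is comparable to $\mc E$. By \eqref{eq:omega} it satisfies $|\tilde{\mc E}'|\lesssim|\lambda|^{-1}r^{-2}\tilde{\mc E}+\mc R$. Since $\mc E$ is integrable, it tends to zero along a sequence $r\to\infty$. Gronwall's inequality, applied from infinity, gives $\mc E\lesssim N_0N_1$ for $r\geq L/|\lambda|$. Because $|\mc E'|\lesssim\mc E/r+\mc R$, this bound extends to $r\geq r_\lambda:=1/(2|\lambda|)$.

If $r_\lambda>R_0$, we use the sign of $\omega$ on $[R_0,r_\lambda]$. By \eqref{eq:XY},
\[ |Y|'\geq-|\lambda||X|-Ce,\qquad|X|'\leq|\lambda||Y|+Ce \]
almost everywhere. We integrate the first inequality inward from $r_\lambda$, and the second outward from $R_0$, where $X=0$. With suprema taken over $[R_0,r_\lambda]$,
\[ \sup|Y|\leq|Y(r_\lambda)|+\tfrac12\sup|X|+CN_1,\qquad\sup|X|\leq\tfrac12\sup|Y|+CN_1. \]
Altogether,
\begin{equation}\label{eq:radial}
\sup_{r\geq R_0}\mc E(r)\lesssim N_0N_1+N_1^2.
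\end{equation}

\emph{The remaining modes.} These occur only for $d\geq2$. Write $w=\nabla h$ and $G=\nabla\tilde g$. Since $p-z$ is radial, \eqref{eq:pw} gives $z^\perp=\lambda h^\perp-\tilde g^\perp$. We regard
\[ H:=\chi\sqrt\rho\,h^\perp,\qquad K:=\chi\sqrt\rho\,z^\perp \]
as functions of $r$ with values in the mean-zero subspace of $L^2(\mathbb S^{d-1})$, whose norm we denote by $|\cdot|$. On this subspace
\[ \Lambda:=-\Delta_{\mathbb S^{d-1}}+\nu^2-\tfrac14\geq\tfrac34. \]
Poincar\'e's inequality gives $\sqrt\rho\,|h^\perp|\lesssim r\psi$ and $\sqrt\rho\,|\tilde g^\perp|\lesssim r\psi_1$. Hence \eqref{eq:K}, \eqref{eq:omega}, and \eqref{eq:almostrad} imply
\[ H''-r^{-2}\Lambda H=\lambda K+O(e),\qquad K'=\lambda H'+O(e). \]
The function $\mc E_1:=|H'|^2+|K|^2-r^{-2}|\Lambda^{\frac12}H|^2$ is $O(\psi^2)$, and
\begin{align*}
\mc E_1'&=2r^{-3}|\Lambda^{\frac12}H|^2+4\epsilon\Re\langle K,H'\rangle+O(e\psi)\\
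&=2r^{-3}|\Lambda^{\frac12}H|^2+O(\mc R).
\end{align*}
For $R\geq R_0$ let $\theta(r)=r/(r+R)$. Then $0<\theta'\leq\theta/r$, so
\[ (\theta\mc E_1)'\geq\theta'\big(|H'|^2+|K|^2+r^{-2}|\Lambda^{\frac12}H|^2\big)-C\mc R. \]
We integrate from $R_0$ to infinity, along a sequence on which $\mc E_1\to0$. Since $\theta'\geq1/(4R)$ for $r\leq R$, this gives
\begin{equation}\label{eq:nonradial}
\frac1R\int_{R_0}^R\big(|H'|^2+|K|^2+r^{-2}|\Lambda^{\frac12}H|^2\big)\,dr\lesssim N_0N_1.
\end{equation}

For $r\geq2R_0$, $\psi^2$ is comparable to the sum of $\mc E$ and the integrand in \eqref{eq:nonradial}. Moreover, $\|\Psi\|_{L^2_\mu(B_{2R_0})}\lesssim N_1$. Thus \eqref{eq:radial} and \eqref{eq:nonradial} prove \eqref{eq:goal}.
\end{proof}

\subsection{Small energies}

The next lemma says that $\mc K$ has no zero energy state in $\mc B^*$, even if $A$ is resonant.

\begin{lemma}\label{lem:liouville}
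If $\nabla h\in\mc B^*$ and $\dv_\mu\nabla h$ is equal to a constant $c$, then $\nabla h=0$.
\end{lemma}

\begin{proof}
The function $h$ is smooth, and $E(r):=\int_{B_r}|\nabla h|^2d\mu\lesssim r$ for $r\geq1$. The divergence theorem and Cauchy--Schwarz give $|c|^2M^2/\rho\leq E'$. Since $(\log(M^2/\rho))'=2\omega\geq1/(2r)$ for $r\geq R_0$, we have $M^2/\rho\to\infty$. Hence $c=0$.

The flux of $\nabla h$ through each sphere therefore vanishes. By \eqref{eq:sphere},
\[ E(r)=\int_{\partial B_r}\overline{h^\perp}\,\partial_rh\,\phi^2d\sigma\leq\tfrac23rE'(r),\qquad r\geq R_0. \]
Thus $r^{-3/2}E(r)$ is nondecreasing for $r\geq R_0$. It tends to zero, so $E=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Suppose the proposition is false. Then there are $\lambda_j$ and $\Psi_j=(z_j,w_j)$ with $\|\Psi_j\|_{\mc B^*}=1$ and $(F_j,G_j)\to0$ in $\mc B$. By Lemma \ref{lem:large}, $\lambda_j\to0$. With $p_j=T^*z_j$, Eq.~\eqref{eq:pw} shows that
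\[ \nabla p_j=\lambda_jw_j-G_j\to0,\qquad T\dv_\mu w_j=\lambda_jz_j-F_j\to0 \]
in $L^2_{\mathrm{loc}}$. By \eqref{eq:T} and Poincar\'e's inequality, $z_j=Tp_j\to0$ in $L^2_{\mathrm{loc}}$. By \eqref{eq:T} again, there are constants $c_j$ with $\dv_\mu w_j-c_j\to0$ in $L^2_{\mathrm{loc}}$. Testing against a fixed bump function shows that the $c_j$ are bounded.

The fields $w_j$ are curl-free, so they are bounded in $H^1_{\mathrm{loc}}$. A subsequence converges in $L^2_{\mathrm{loc}}$ to a gradient that satisfies the assumptions of Lemma \ref{lem:liouville}, and hence to zero. Along this subsequence $\Psi_j\to0$ in $L^2_\mu(B_{R_1})$. This contradicts Lemma \ref{lem:ext}.
\end{proof}

\section{Local energy decay}

For functions on $\R_+\times\R^d$ set
\[ \|\Psi\|_{LE}:=\sup_{R\geq1}R^{-\frac12}\|\Psi\|_{L^2_tL^2_\mu(B_R)},\qquad\|\mc F\|_{LE^*}:=\sum_{j\geq0}2^{j/2}\|\mc F\|_{L^2_tL^2_\mu(\mc O_j)}. \]

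\subsection{Projection onto gradients}

Proposition \ref{prop:res} applies only to curl-free sources. For a duality argument we need to know that the orthogonal projection $\mathbb P$ onto $\mc G$ almost preserves supports.

\begin{lemma}\label{lem:proj}
Let $R\geq R_0$, and let the vector field $G\in L^2_\mu$ vanish outside $B_R$. Then
\[ \|\mathbb PG\|_{L^2_\mu(\R^d\setminus B_r)}\leq(R/r)^{\frac34}\|G\|_\mu,\qquad r\geq R. \]
\end{lemma}

\begin{proof}
Write $\mathbb PG=\nabla h$. The field $\nabla h$ is orthogonal to every element of $\mc G$ that vanishes on $B_R$. In particular $\dv_\mu\nabla h=0$ outside $\overline{B_R}$, and $h$ is smooth there. Fix $r>R$. We test with the gradient of $\theta(|x|)(h(x)-Ph(r))$, where $\theta$ rises linearly from $0$ to $1$ on $[r,r+\eta]$ and is constant elsewhere. Letting $\eta\to0$ and using \eqref{eq:sphere}, we find
\[ E(r):=\int_{|x|>r}|\nabla h|^2d\mu=-\int_{\partial B_r}\overline{h^\perp}\,\partial_rh\,\phi^2d\sigma\leq-\tfrac23rE'(r). \]
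Thus $r^{3/2}E(r)$ is nonincreasing, while $E(R)\leq\|G\|_\mu^2$.
\end{proof}

\subsection{Bounds for the evolution}

\begin{proposition}\label{prop:led}
Let $\Psi_0\in\mc H$, let $\mc F\in LE^*$ take values in $\mc H$, and set
\[ \Psi(t)=e^{t\mc K}\Psi_0+\int_0^te^{(t-s)\mc K}\mc F(s)\,ds. \]
Then $\sup_{t\geq0}\|\Psi(t)\|_\mu+\|\Psi\|_{LE}\lesssim\|\Psi_0\|_\mu+\|\mc F\|_{LE^*}$.
\end{proposition}

\begin{proof}
First let $\Psi_0=0$. The Laplace transforms satisfy $(\lambda-\mc K)\hat\Psi(\lambda)=\hat{\mc F}(\lambda)$ for $\lambda=\epsilon+i\tau$, $\epsilon>0$. By Plancherel's theorem, Proposition \ref{prop:res}, and Minkowski's inequality,
\[ \|e^{-\epsilon t}\Psi\|_{LE}\lesssim\|\hat\Psi\|_{L^2_\tau\mc B^*}\lesssim\|\hat{\mc F}\|_{L^2_\tau\mc B}\lesssim\|\mc F\|_{LE^*}. \]
Letting $\epsilon\to0$ bounds $\|\Psi\|_{LE}$. It follows that
\begin{equation}\label{eq:dual}
\|\Psi(t)\|_\mu^2=2\Re\int_0^t\langle\mc F,\Psi\rangle_\mu\,ds\lesssim\|\mc F\|_{LE^*}^2.
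\end{equation}

For the homogeneous part, let $R\geq R_0$ and let $\mc F_0=(F,G)\in L^2_tL^2_\mu$ be supported in $[0,t]\times B_R$. Put $\mc F=(F,\mathbb PG)$. Since $\frac34>\frac12$, Lemma \ref{lem:proj} gives $\|\mc F\|_{LE^*}\lesssim R^{1/2}\|\mc F_0\|_{L^2_tL^2_\mu}$. By \eqref{eq:dual} and unitarity,
\begin{align*}
\Big|\int_0^t\langle e^{s\mc K}\Psi_0,\mc F_0(s)\rangle_\mu\,ds\Big|&=\Big|\Big\langle\Psi_0,\int_0^te^{-s\mc K}\mc F(s)\,ds\Big\rangle_\mu\Big|\\
&\lesssim R^{\frac12}\|\Psi_0\|_\mu\|\mc F_0\|_{L^2_tL^2_\mu}.
\end{align*}
Hence $\|e^{t\mc K}\Psi_0\|_{LE}\lesssim\|\Psi_0\|_\mu$.
\end{proof}

\section{Vector field bounds}

In this section we prove Theorem \ref{thm:unif}. Let $u=\phi h$ be the solution of Eq.~\eqref{eq:main}, and set $p=\partial_th$, $w=\nabla h$, $z=Tp$, and $\Psi=(z,w)$. We have $(\partial_tu,Qu)=\phi\,(p,w)$ and $Z\log\phi\in\mc C$. Therefore, pointwise,
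\begin{equation}\label{eq:conj}
\sum_{|I|\leq m}|Z^I\partial_tu|\simeq\phi\sum_{|I|\leq m}|Z^Ip|,\qquad\sum_{|I|\leq m}|Z^IQu|\simeq\phi\sum_{|I|\leq m}|Z^Iw|.
\end{equation}

\subsection{Commutators with $\mc K$}

\begin{lemma}\label{lem:commK}
For every $I$,
\[ \sup_{t\geq0}\|Z^I\Psi(t)\|_\mu+\|Z^I\Psi\|_{LE}\lesssim\sum_{|J|\leq|I|}\|Z^J\Psi(0)\|_\mu. \]
\end{lemma}

\begin{proof}
We first check that Duhamel's formula applies to $Z^I\Psi$. We have
\begin{equation}\label{eq:Mscaled}
\mc Mq(x)=\frac{r^d}{M(r)}\int_{B_1}(q\phi^2)(rx')\,dx'.
\end{equation}
For smooth $q$ this is a smooth even function of $r$. So $z$ is smooth and vanishes at $x=0$, and the same is true of $Z^Iz$. The integral $\int p\,d\mu$ is conserved. Hence for $r>t+C$ we have $w=0$, and $z$ is a fixed multiple of $1/M$. In that region $|Z^Iz|+|\nabla Z^Iz|\lesssim1/M$, because $D(1/M)=-r\kappa/M$, and $1/M$ lies in $L^2_\mu$ near infinity. Finally, $Z^Iw$ is curl-free. Thus $Z^I\Psi$ belongs to $C^1(\R_+;\mc H)$ and takes values in the domain of $\mc K$.

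By \eqref{eq:K}, $\mc K=\mc L_0+\mc N[\log\phi^2,a]$, where $\mc L_0(z,w)=(\dv w,\nabla z)$ and
\[ \mc N[\gamma,a](z,w):=\big(\nabla\gamma\cdot w-r^{-1}P(aw_r),\ r^{-1}P(az)\,\hat x\big). \]
The operator $P$ commutes with $S$ and $\Omega$. Leibniz' rule gives
\begin{align*}
\hat Z(\partial_t-\mc L_0)&=(\partial_t-\mc L_0)Z,\\
\hat Z\,\mc N[\gamma,a]&=\mc N[\gamma,a]\,Z+\mc N[Z\gamma,Za].
\end{align*}
By \eqref{eq:Psi}, $(\partial_t-\mc K)Z^I\Psi$ is therefore a sum of terms
\[ \mc N[Z^K\log\phi^2,Z^Ka]\,Z^J\Psi,\qquad|J|+|K|=|I|,\quad|K|\geq1. \]
For $|K|\geq1$, Lemma \ref{lem:coef} gives $|\nabla Z^K\log\phi^2|+r^{-1}|Z^Ka|\lesssim\varpi$. Since $\sum_j2^j\sup_{\mc O_j}\varpi<\infty$, we conclude that
\[ \|(\partial_t-\mc K)Z^I\Psi\|_{LE^*}\lesssim\sum_{|J|<|I|}\|Z^J\Psi\|_{LE}. \]
The lemma follows from Proposition \ref{prop:led} by induction on $|I|$.
\end{proof}

\subsection{Commutators with $T$}

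\begin{lemma}\label{lem:commT}
Uniformly in $t$, we have $\sum_{|I|\leq m}\|Z^Ip(t)\|_\mu\simeq\sum_{|I|\leq m}\|Z^Iz(t)\|_\mu$. If $n>1$, the same equivalence holds for the $LE$-norm.
\end{lemma}

\begin{proof}
From \eqref{eq:Mscaled} and $\int_{B_r}\Omega(q\phi^2)\,dx=0$ we obtain
\begin{align*}
S\mc Mq&=\mc M(Sq+qD\log\phi^2)+(d-r\kappa)\mc Mq,\\
\Omega\mc Mq&=0=\mc M(\Omega q+q\,\Omega\log\phi^2).
\end{align*}
Thus $Z^Iz-TZ^Ip$ is a sum of terms $\gamma\,\mc M(\gamma'Z^Jp)$ with $\gamma,\gamma'\in\mc C$ and $|J|<|I|$. By \eqref{eq:T}, $\mc M$ is bounded on $L^2_\mu$ and on $LE$. In either norm we therefore have
\begin{equation}\label{eq:commT}
\|Z^Iz-TZ^Ip\|\lesssim\sum_{|J|<|I|}\|Z^Jp\|.
\end{equation}
If $\mu$ is infinite, then $T$ is an isometry on $L^2_\mu$, and the first claim follows by induction.

If $\mu$ is finite, we must also bound the mean of $Z^Ip$. Let $\tilde S=S+d+D\log\phi^2$ and $\tilde\Omega=\Omega+\Omega\log\phi^2$, where the added terms act by multiplication. For smooth $q$ supported in $r\leq t+C$,
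\[ \int\tilde Sq\,d\mu=t\partial_t\int q\,d\mu,\qquad\int\tilde\Omega q\,d\mu=0. \]
Since $\int p\,d\mu$ is conserved, $\int\tilde Z^Ip\,d\mu=0$ for $|I|\geq1$. For such $I$ it follows that $|\int Z^Ip\,d\mu|\lesssim\sum_{|J|<|I|}\|Z^Jp\|_\mu$. For $|I|=0$ the mean is not controlled by $z$, but it equals its initial value. In the case of finite $\mu$, the first claim is therefore to be read with the conserved quantity $|\int p\,d\mu|$ added to the right-hand side:
\begin{equation}\label{eq:finitemass}
\sum_{|I|\leq m}\|Z^Ip(t)\|_\mu\simeq\sum_{|I|\leq m}\|Z^Iz(t)\|_\mu+\Big|\int p(0)\,d\mu\Big|.
\end{equation}
This follows from Lemma \ref{lem:T} and \eqref{eq:commT} by induction.

Finally let $n>1$. Then $M(2^jR)\gtrsim2^{jn}M(R)$ for $R\geq1$. For $q\in L^2_\mu$ we have $q_{B_R}\to0$ as $R\to\infty$, and \eqref{eq:T} gives
\[ |q_{B_{2R}}-q_{B_R}|\leq M(R)^{-\frac12}\|Tq\|_{L^2_\mu(B_{2R})}. \]
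Summing over dyadic radii, we find
\[ \|q\|_{L^2_\mu(B_R)}\lesssim\sum_{j\geq0}2^{-jn/2}\|Tq\|_{L^2_\mu(B_{2^jR})}. \]
Hence $\|Z^Ip\|_{LE}\lesssim\|TZ^Ip\|_{LE}$, and \eqref{eq:commT} completes the induction.
\end{proof}

\subsection{Higher derivatives}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
The vector fields are tangent to $\{t=0\}$. So \eqref{eq:conj} and Lemmas \ref{lem:commK} and \ref{lem:commT} give \eqref{eq:unif} for $k=\ell=0$; if $\mu$ is finite, we use \eqref{eq:finitemass} and $|\int p(0)\,d\mu|\lesssim\|g\|_{L^2}$. They also give both local energy statements, since $n>1$ means that $V$ is nonresonant or $\nu<\frac12$.

For general $k$ and $\ell$ let $v=\partial_tu$, $q=Qu$, and $W=\nabla\log\phi$. Then
\[ \partial_tv=\dv q+W\cdot q,\qquad\partial_tq=\nabla v-Wv,\qquad\operatorname{curl}q=W\wedge q. \]
Thus $\partial_tZ^Iv-\dv Z^Iq$, $\partial_tZ^Iq-\nabla Z^Iv$, and $\operatorname{curl}Z^Iq$ are linear combinations of the components of $Z^J(v,q)$ with $|J|\leq|I|$. The coefficients are independent of $t$ and bounded with all derivatives. Set
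\[ E_{k,\ell}(t):=\sum_{|I|\leq m}\|\partial_t^\ell Z^I(v,q)(t)\|_{H^k}. \]
In $L^2$, the gradient of a vector field is controlled by its divergence and its curl. Therefore
\[ E_{k+1,\ell}\lesssim E_{k,\ell+1}+E_{k,\ell},\qquad E_{k,\ell+1}\lesssim E_{k+1,\ell}. \]
We apply the case already proved to the solutions $\partial_t^ju$ and use $\partial_t^jS=(S+j)\partial_t^j$. This yields
\[ E_{k,\ell}(t)\lesssim\sum_{j\leq k+\ell}E_{0,j}(t)\lesssim\sum_{j\leq k+\ell}E_{0,j}(0)\lesssim E_{k+\ell,0}(0).\qedhere \]
\end{proof}

\section{Bounds involving $\sqrt A$}

It remains to interchange $Q$ and the vector fields. We first note that
\begin{equation}\label{eq:QA}
\|\sqrt Av\|_{H^k}\simeq\|Qv\|_{H^k}.
\end{equation}
For $k=0$ the two sides are equal. For $k\geq1$ both are comparable to $\|Qv\|_{L^2}+\|Av\|_{H^{k-1}}$. On the left this follows from $\|\cdot\|_{H^k}\simeq\|(1+A)^{k/2}\cdot\|_{L^2}$. On the right it follows from $\dv Qv=-Av-W\cdot Qv$ and $\operatorname{curl}Qv=W\wedge Qv$.

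A direct computation gives
\begin{equation}\label{eq:QZ}
QZv=\hat ZQv+v\,\nabla Z\log\phi.
\end{equation}
By iteration, $QZ^Iv-\hat Z^IQv$ is a sum of terms $(Z^Jv)\nabla Z^K\log\phi$ with $|J|<|I|$ and $|K|\geq1$. The coefficients and all their derivatives are $O(\varpi)$. Using $\nabla=Q+W$ for the derivatives that fall on $Z^Jv$, we obtain
\begin{equation}\label{eq:QZI}
\|QZ^Iv-\hat Z^IQv\|_{H^k}\lesssim\sum_{|J|<|I|}\big(\|\varpi Z^Jv\|_{L^2}+\|QZ^Jv\|_{H^k}\big).
\end{equation}

\subsection{Hardy inequalities}

Let $[h]:=Ph(1)$ and $b:=D\log\phi$. If $\nabla b\equiv0$, then $b\equiv b(0)=0$, so that $\phi$ is constant. Hence
\begin{equation}\label{eq:b}
V\not\equiv0\quad\Longrightarrow\quad\nabla b\not\equiv0.
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $v=\phi h\in C_c^\infty(\R^d)$.
\begin{enumerate}
\item If $V$ is nonresonant, then $\|\varpi v\|_{L^2}\lesssim\|Qv\|_{L^2}$.
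\item If $V$ is resonant, then $\varpi\in L^2_\mu$ and $\|\varpi(h-[h])\|_\mu\lesssim\|\nabla h\|_\mu$.
\item If $V\not\equiv0$, then $\|\varpi v\|_{L^2}\lesssim\|Qv\|_{L^2}+\|QDv\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\|Qv\|_{L^2}=\|\nabla h\|_\mu$. Poincar\'e's inequality controls $h-[h]$ on $B_1$ and $h^\perp/r$ outside $B_1$. For (1) and (2) we thus only have to estimate $Ph(r)$ for $r\geq1$. By Cauchy--Schwarz and \eqref{eq:rho}, we have in the nonresonant case
\[ \rho(r)|Ph(r)|^2\lesssim\rho(r)\int_r^\infty\frac{ds}{\rho(s)}\,\|\nabla h\|_\mu^2\lesssim r\log(2+r)\|\nabla h\|_\mu^2, \]
and in the resonant case
\[ \rho(r)|Ph(r)-[h]|^2\lesssim\rho(r)\int_1^r\frac{ds}{\rho(s)}\,\|\nabla h\|_\mu^2\lesssim r\log(2+r)\|\nabla h\|_\mu^2. \]
The function $\varpi^2r\log(2+r)$ is integrable in $r$. In the resonant case $\rho\lesssim r$ for $r\geq1$, so $\varpi\in L^2_\mu$. This proves (1) and (2).

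For (3) we may assume that $V$ is resonant. By \eqref{eq:b} there is a vector field $\zeta\in C_c^\infty$ with $\int\phi\,\zeta\cdot\nabla b\,dx=1$. By \eqref{eq:QZ}, $v\nabla b=QDv-(D+1)Qv$. We pair this with $\zeta$ and integrate by parts in the last term. This gives
\[ \Big|\int h\,\phi\,\zeta\cdot\nabla b\,dx\Big|\lesssim\|QDv\|_{L^2}+\|Qv\|_{L^2}. \]
By (2), the integral equals $[h]+O(\|Qv\|_{L^2})$. This bounds $[h]$, and another application of (2) proves (3).
\end{proof}

\begin{lemma}\label{lem:growth}
Let $V\not\equiv0$ be resonant. If $h$ is smooth and $\|(\partial_sh,\nabla h)(s)\|_\mu\leq1$ for $0\leq s\leq t$, then $|[h(t)]-[h(0)]|\lesssim\Gamma(t)$.
\end{lemma}

\begin{proof}
For $R\geq2$, let $c(s)$ be the average of $Ph(s,\cdot)$ over $[1,R]$ with respect to $\rho\,dr$. By Cauchy--Schwarz, $|c(s)-[h(s)]|^2\lesssim\int_1^Rdr/\rho$ and $|c'(s)|\lesssim M(R)^{-1/2}$. Therefore
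\[ |[h(t)]-[h(0)]|\lesssim\Big(\int_1^R\frac{dr}{\rho(r)}\Big)^{\frac12}+\frac t{M(R)^{1/2}}. \]
Here $\rho\simeq r^{1-2\nu}$. Choose $R=2+t$ if $\nu<1$, $R=2+\sqrt t$ if $\nu=1$, and $R=2$ if $\nu>1$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:vf}]
If $V\equiv0$, then $\phi$ is constant and $QZ^I=\hat Z^IQ$. In this case the theorem follows at once from Theorem \ref{thm:unif}. Let $V\not\equiv0$. By \eqref{eq:QA}, \eqref{eq:QZI}, and Lemma \ref{lem:hardy}(3),
\begin{equation}\label{eq:data}
\sum_{|I|\leq m}\|Z^I(g,Qf)\|_{H^k}+\sum_{|J|<m}\|\varpi Z^Jf\|_{L^2}\lesssim\|(f,g)\|_{k,m}.
\end{equation}
Since $\partial_tZ^Iu=\hat Z^I\partial_tu$, the bound \eqref{eq:vft} follows from \eqref{eq:unif}. For $\ell\geq1$, the bound \eqref{eq:vfA} without $\Gamma$ follows from \eqref{eq:vft}, because $\sqrt A$ maps $H^{k+1}$ to $H^k$.

Now let $\ell=0$. By \eqref{eq:unif}, \eqref{eq:QZI}, and \eqref{eq:data},
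\[ \|QZ^Iu(t)\|_{H^k}\lesssim\|(f,g)\|_{k,m}+\sum_{|J|<|I|}\big(\|\varpi Z^Ju(t)\|_{L^2}+\|QZ^Ju(t)\|_{H^k}\big). \]
If $V$ is nonresonant, Lemma \ref{lem:hardy}(1) and induction on $|I|$ finish the proof.

If $V$ is resonant, let $h=u/\phi$ and $|J|<m$. By \eqref{eq:conj}, \eqref{eq:unif}, and \eqref{eq:data},
\[ \sup_{s\geq0}\|(\partial_sZ^Jh,\nabla Z^Jh)(s)\|_\mu+\|\varpi Z^Jh(0)\|_\mu\lesssim\|(f,g)\|_{0,m}. \]
Lemma \ref{lem:hardy}(2) bounds $[Z^Jh(0)]$ by the same quantity. Lemma \ref{lem:growth} and Lemma \ref{lem:hardy}(2) at time $t$ then give
\[ \sum_{|J|<m}\|\varpi Z^Ju(t)\|_{L^2}\simeq\sum_{|J|<m}\|\varpi Z^Jh(t)\|_\mu\lesssim\Gamma(t)\|(f,g)\|_{0,m}. \]
Again we conclude by induction and \eqref{eq:QA}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a large time $t$, and denote the time variable by $s$.

\emph{The case $\nu>0$.} Let $\chi\in C_c^\infty(B_3)$ be radial and equal to $1$ on $B_2$. Take $f=0$ and $g=\phi\,\chi(\cdot/t)$. Then
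\[ \|(f,g)\|_{k,m}\lesssim M(3t)^{\frac12}\simeq t/\Gamma(t). \]
By finite speed of propagation, $u(s,x)=s\phi(x)$ for $|x|+s<2t$. By \eqref{eq:QZ}, $QSu(t)=t\phi\nabla b$ on $B_t$. In view of \eqref{eq:b}, $\|QSu(t)\|_{L^2}\gtrsim t$, as required.

\emph{The case $\nu=0$.} Now $\rho\simeq r$ and $M\simeq r^2$ for $r\geq1$. Put $\varepsilon=(\log t)^{-1/2}$. Choose $\eta\in C_c^\infty((\frac14,3))$ with $\eta=1$ on $[\frac12,2]$, and take
\[ f=\phi h_0,\qquad h_0(x):=\eta\Big(\frac{\log\langle x\rangle}{\log t}\Big),\qquad g=0. \]
By \eqref{eq:QZ} and its iterates, $QZ^If$ and its derivatives are bounded by a multiple of $\phi\,((r\log t)^{-1}+\varpi)$. They are supported in $t^{1/4}\leq\langle x\rangle\leq t^3$. Hence $\|(f,g)\|_{k,m}\lesssim\varepsilon$, and it suffices to show that $\|QSu(t)\|_{L^2}\gtrsim1$.

Let $\tilde h_0$ be equal to $1-h_0$ on $B_t$ and to zero elsewhere. This function is smooth and supported in $B_{\sqrt t}$. Let $\tilde u=\phi\tilde h$ be the solution with data $(\phi\tilde h_0,0)$. Then $u=\phi-\tilde u$ for $|x|+s<t^2/2$. By \eqref{eq:QZ}, at time $t$ we have
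\begin{equation}\label{eq:lower}
QSu=\phi\nabla b-(S+1)Q\tilde u-\tilde u\,\nabla b\qquad\text{on }B_t.
\end{equation}
We show that the last two terms are $O(\varepsilon)$ in $L^2$.

Write $p=\partial_s\tilde h$ and $w=\nabla\tilde h$. Since $\|\nabla\tilde h_0\|_\mu+\|D\nabla\tilde h_0\|_\mu\lesssim\varepsilon$, Theorem \ref{thm:unif} and \eqref{eq:conj} give
\begin{equation}\label{eq:small}
\|(p,w)(t)\|_\mu+\|S(p,w)(t)\|_\mu\lesssim\varepsilon.
\end{equation}
This takes care of $(S+1)Q\tilde u$. As $|\nabla b|\lesssim\varpi$, Lemma \ref{lem:hardy}(2) reduces the estimate of the last term to the bound $|[\tilde h(t)]|\lesssim\varepsilon$.

Because $\cos(t\sqrt A)$ is a contraction, $\|\tilde h(t)\|_\mu\leq\|\tilde h_0\|_\mu\lesssim\sqrt t$. Hence there is an $r_*\in[t/2,t]$ with $|P\tilde h(t,r_*)|\lesssim t^{-1/2}$. To pass from $r_*$ to $1$, we integrate the identity $t\dv_\mu w=Sp-Dp$ over $B_r$ at time $t$. This gives
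\[ t\rho\,\Pi w_r=\int_{B_r}\big(Sp+(d+2b)p\big)\,d\mu-r\rho\,\Pi p. \]
By \eqref{eq:small}, $t|\Pi w_r|\lesssim\varepsilon+r|\Pi p|$ for $r\geq1$. Using $|\Pi w_r-Pw_r|\lesssim r^{-\delta}P|w|$ and Cauchy--Schwarz, we obtain
\[ \int_1^t|Pw_r|\,dr\lesssim\varepsilon+\frac1t\int_1^tr|\Pi p|\,dr+\int_1^tr^{-\delta}P|w|\,dr\lesssim\varepsilon. \]
Since $Pw_r=\partial_rP\tilde h$, it follows that $|[\tilde h(t)]|\lesssim\varepsilon$. Now \eqref{eq:lower} and \eqref{eq:b} give
\[ \|QSu(t)\|_{L^2}\geq\|\phi\nabla b\|_{L^2(B_t)}-C\varepsilon\gtrsim1 \]
for all large $t$.
\end{proof}

\end{document}
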